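\documentclass[12pt, notitlepage]{amsart}
\usepackage{latexsym, amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nonumtheorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sq}{\mathcal{Q}}

\begin{document}

\title{A Polynomial Lower Bound for the Dimension of Room Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu(n)$ be the largest number of pairwise orthogonal
one-factorizations of the complete graph $K_{n+1}$, or equivalently
the largest dimension of a Room cube of side $n$. It has been known
since the 1970s that $\nu(n)\to\infty$ as $n\to\infty$ through odd
values. We prove that $\nu(n)\geq n^{1/3}/8$ for every sufficiently
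large odd $n$, and that $\nu(n)\geq n^{1/2}/8$ for almost all odd
$n$. The proof combines a new way of adjoining vertices to a product
of Room cubes with a theorem of Goldbach type.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of Room cubes of large dimension.
Let $n\geq 3$ be odd. A \emph{one-factorization} of $K_{n+1}$ is a
partition of its edges into $n$ perfect matchings. Two
one-factorizations are \emph{orthogonal} if a matching from the first
and a matching from the second never share more than one edge. A
family of $d$ pairwise orthogonal one-factorizations is equivalent to
a \emph{Room $d$-cube} of side $n$, and also to $d$ pairwise
orthogonal symmetric Latin squares of order $n$. The case $d=2$ is
that of Room squares. We write $\nu(n)$ for the largest possible $d$.

The problem of estimating $\nu(n)$ goes back at least to Gross,
Mullin and Wallis \cite{gmw}; see \cite{survey} for a survey. The
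upper bound $\nu(n)\leq n-2$ is elementary. For many prime powers it
has the correct order of magnitude \cite{dinitz79}.

\begin{nonumtheorem}[Dinitz]
If $q$ is an odd prime power, then $\nu(q)$ is at least the largest
odd divisor of $q-1$.
\end{nonumtheorem}

Much less is known for general $n$. Room squares exist for all odd
$n\geq 7$ (see \cite{mullin-wallis}), and Dinitz and Stinson
\cite{spectrum} showed that $\nu(n)\geq 3$ in the same range. Dinitz
\cite{dinitz87} proved that $\nu(n)\geq 5$ for all odd $n\geq 17$.
The set of $n$ with $\nu(n)\geq d$ is closed under the pairwise
balanced design construction, so Wilson's existence theory
\cite{wilson} implies that $\nu(n)\to\infty$ (see \cite{gmw,survey}).
The rate obtained in this way is extremely slow, and we know of no
earlier lower bound by a power of $n$ that holds for all large odd
$n$. For ordinary orthogonal Latin squares, a bound of this kind is
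the theorem of Chowla, Erd\H{o}s and Straus \cite{ces}, in which Beth
\cite{beth} later obtained the exponent $1/14.8$.

Our main results are the following.

\begin{theorem}\label{thm:all}
For every sufficiently large odd integer $n$,
\[ \nu(n)\geq\tfrac18\, n^{1/3}. \]
\end{theorem}

\begin{theorem}\label{thm:almost}
Let $B>0$. For all but $O_B(X(\log X)^{-B})$ odd integers $n\leq X$,
\[ \nu(n)\geq\tfrac18\, n^{1/2}. \]
\end{theorem}

The direct product of Room cubes of sides $r$ and $t$ has side $rt$,
so products alone reach only integers with a suitable factorization.
The new ingredient is a construction that changes the side
additively, by any even amount up to about $t/3$, while losing only a
constant factor in the dimension.

\begin{theorem}\label{thm:ext}
Let $r,t\geq 7$ be prime powers congruent to $3$ modulo $4$. Let $w$
be an odd integer with $t\leq w\leq (4t-1)/3$. Then
\[ \nu\big((r-1)t+w\big)\geq
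\min\left(\frac{r-1}{2},\ \frac{t+1}{4},\ \nu(w)\right). \]
\end{theorem}

The idea is as follows. Regard each one-factorization as an edge
coloring. In the classical construction over $\F_t$, the color of a
fixed edge in the $a$th coloring is an affine function of $a$ whose
slope is a square. The non-square slopes are never used. We color the
edges at the new vertices by functions of the form
$a\mapsto x+\beta/a$. If $a$ is restricted to squares, then all chords
of such a hyperbola have slopes in one quadratic class, and we can
choose this to be the unused class. The factor $\F_r$ then lets us
recolor old edges to make room for the new ones.

The product that we start from is classical (see
\cite{stanton-horton} for $d=2$). So is the general plan of adjoining
fixed points and filling the resulting hole with a smaller design
(see \cite{stinson,survey}). The point of Theorem \ref{thm:ext} is
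that this can be done for linearly many one-factorizations at once.

To apply Theorem \ref{thm:ext} we need the following relative of the
three primes theorem.

\begin{theorem}\label{thm:goldbach}
Let $B>0$ and let $K$ be large. All but $O_B(K^2(\log K)^{-B})$ odd
integers $n\in[K^2,2K^2]$ can be written as $n=(r-1)t+p$, where
$r,t,p$ are primes satisfying the following conditions:
\begin{enumerate}
\item (size condition) $K/2<r\leq 3K$ and $K<t\leq 1.1K<p\leq 1.3K$.
\item (congruence condition) $r\equiv t\equiv 3\pmod 4$ and
$p\not\equiv 1\pmod 8$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:goldbach} uses standard tools. As in
the transference arguments introduced by Green \cite{green}, we
replace the prime $p$ by a dense model with nearly the same Fourier
transform. Our model is the explicit one used by Heath-Brown
\cite{heath-brown}.

\begin{remark}
We do not determine the order of magnitude of $\nu(n)$, since the
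upper bound is linear. The threshold for $n$ in Theorem \ref{thm:all}
is ineffective as proved here, because we use Siegel's theorem.
\end{remark}

The plan of the paper is as follows. Section \ref{sec:fields} recalls
the construction over finite fields and chooses some parameters.
Section \ref{sec:ext} proves Theorem \ref{thm:ext}. Section
\ref{sec:short} treats the numbers $(r-1)t$ in short intervals, and
Section \ref{sec:goldbach} uses this to prove Theorem
\ref{thm:goldbach}. Theorems \ref{thm:all} and \ref{thm:almost} are
deduced in Section \ref{sec:proof}.

\section{Orthogonal one-factorizations over finite fields}\label{sec:fields}

This section contains the algebraic preliminaries. It is convenient
to work with edge colorings.

\begin{definition}\label{def:room}
Let $A$ be a finite set. A \emph{Room system} of side $n$ indexed by
$A$ consists of a set $V$ of $n+1$ vertices, a set $C$ of $n$ colors,
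and maps $c_a:\binom{V}{2}\rightarrow C$ for $a\in A$, with the
following properties:
\begin{enumerate}
\item (properness) For each $a\in A$ and each vertex, the $n$ edges
at that vertex receive every color exactly once under $c_a$.
\item (orthogonality) If $e\neq e'$ are edges, then
$c_a(e)=c_a(e')$ for at most one $a\in A$.
\end{enumerate}
\end{definition}

Such a system exists if and only if $|A|\leq\nu(n)$. The next lemma
is the theorem of Dinitz quoted above, whose origin is the
construction of Mullin and Nemeth \cite{mullin-nemeth}. We include a
short proof.

\begin{lemma}\label{lem:field}
Let $q$ be an odd prime power and let $d$ be the largest odd divisor
of $q-1$. There is a Room system with $V=\F_q\cup\{\infty\}$,
$C=\F_q$ and $|A|=d$, in which $c_a(\{\infty,x\})=x$ for all $a$ and
$x$.
\end{lemma}

\begin{proof}
Let $H\subset\F_q^*$ be the subgroup of order $d$. Since $-1\notin H$,
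there is a union $S$ of cosets of $H$ such that $\F_q^*$ is the
disjoint union of $S$ and $-S$. Put
\[ A=\{a\in\F_q^*:(a-1)/a\in -H\}. \]
The map $a\mapsto(a-1)/a$ is a bijection from $\F_q^*$ to
$\F_q\setminus\{1\}$, so $|A|=d$.

Every edge not containing $\infty$ is uniquely of the form
$\{x,x+s\}$ with $s\in S$. Give it the color $x+as$ under $c_a$. The
colors at a vertex $x\in\F_q$ are $x$ itself, the elements of $x+aS$,
and the elements of $x+(a-1)S=x-aS$. This gives properness at $x$, and
properness at $\infty$ is clear. The colors of an edge under two
different indices determine the pair $(x,s)$, where $s=0$ for the
edge $\{\infty,x\}$. This gives orthogonality.
\end{proof}

Now let $t\geq 7$ be a prime power with $t\equiv 3\pmod 4$. Let $\Sq$
be the group of nonzero squares in $\F_t$, and let $\chi$ be the
quadratic character. Then $|\Sq|=(t-1)/2$ is odd and $\chi(-1)=-1$.

\begin{lemma}\label{lem:param}
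There are distinct non-squares $u,v\in\F_t^*$ and subsets
$A_0,R_0\subset\Sq$ such that:
\begin{enumerate}
\item $|A_0|\geq(t+1)/4$, and $\chi(a-u)=-\chi(a-v)\neq 0$ for all
$a\in A_0$.
\item $|R_0|\geq(t-1)/6$, and $uR_0\cap vR_0=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a\in\Sq$. Since $\sum_z\chi(z)\chi(a-z)=-\chi(-1)=1$, the number
of non-squares $z$ with $\chi(a-z)=1$ is
\[ \frac14\sum_{z\neq 0,a}(1-\chi(z))(1+\chi(a-z))=\frac{t-3}{4}. \]
The remaining $(t+1)/4$ non-squares have $\chi(a-z)=-1$. There are
$(t-1)(t-3)/8$ unordered pairs $\{u,v\}$ of distinct non-squares, and
$(t-3)(t+1)/16$ of them satisfy $\chi(a-u)=-\chi(a-v)$. Summing over
$a\in\Sq$ and averaging over the pairs, we find a pair that has this
property for at least $(t+1)/4$ values of $a$. This proves (1).

The element $u/v$ lies in $\Sq$ and is not $1$, so it has odd order
$\ell\geq 3$. Multiplication by $u/v$ splits $\Sq$ into cycles of
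length $\ell$. From each cycle choose $(\ell-1)/2\geq\ell/3$
elements, no two of them consecutive. The chosen elements form a set
$R_0$ satisfying (2).
\end{proof}

\section{The extension theorem}\label{sec:ext}

We now prove Theorem \ref{thm:ext}. Let $d$ be the minimum in its
statement. Take $u,v,A_0,R_0$ from Lemma \ref{lem:param}, and choose
subsets
\[ A\subset A_0,\quad |A|=d,\qquad R\subset R_0,\quad |R|=(w-t)/2. \]
This is possible since $(w-t)/2\leq(t-1)/6$. Since $d\leq(r-1)/2$, we
may also choose distinct nonzero squares $\sigma_a\in\F_r$ and
distinct non-squares $\kappa_a\in\F_r^*$, indexed by $a\in A$. In
particular,
\begin{equation}\label{ks}
\kappa_a\neq\sigma_b\quad\text{for all }a,b\in A.
\end{equation}
By Lemma \ref{lem:field}, there is a Room system
$(\gamma_a)_{a\in A}$ on $\F_r\cup\{\infty\}$ with colors in $\F_r$
and with $\gamma_a(\{\infty,0\})=0$ for all $a$.

\subsection{The product colorings}

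We begin with the vertex set $(\F_r\times\F_t)\cup\{\infty\}$ and the
color set $\F_r\times\F_t$. There are two kinds of edges.

A \emph{layer edge} is an edge contained in
$(\F_r\times\{x\})\cup\{\infty\}$ for some $x\in\F_t$. If $\bar{e}$
is the corresponding edge on $\F_r\cup\{\infty\}$, put
\[ c_a^0(e)=(\gamma_a(\bar{e}),x). \]
All other edges are \emph{cross edges}. Because $\chi(-1)=-1$, a
cross edge can be written uniquely as
\[ e(\xi,\eta,m,s)=\{(\xi,m+us),(\eta,m+vs)\} \]
with $\xi,\eta\in\F_r$, $m\in\F_t$ and $s\in\Sq$. We call these two
vertices its first and second ends, and put
\begin{equation}\label{cross}
c_a^0(e(\xi,\eta,m,s))=(\eta-\sigma_a\xi,\ m+as).
\end{equation}

\begin{lemma}\label{lem:product}
The maps $(c_a^0)_{a\in A}$ form a Room system of side $rt$. Under
each $c_a^0$, the edges contained in $(\{0\}\times\F_t)\cup\{\infty\}$
have colors in $\{0\}\times\F_t$.
\end{lemma}

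\begin{proof}
Consider a vertex $(\xi,x)$. Its layer edges receive each color in
$\F_r\times\{x\}$ once. The cross edges of which it is the first end
receive each color in $\F_r\times(x+(a-u)\Sq)$ once. Since
$\sigma_a\neq 0$, those of which it is the second end receive each
color in $\F_r\times(x+(a-v)\Sq)$ once. By Lemma \ref{lem:param}(1),
these three sets partition the colors. Properness at $\infty$ is
clear.

Suppose that the colors of an edge are known for two indices
$a\neq b$. Their second coordinates are equal exactly when the edge
is a layer edge. In that case they give $x$, and the first
coordinates determine $\bar{e}$. Otherwise the second coordinates
determine $(m,s)$, and the first coordinates determine $(\xi,\eta)$
because $\sigma_a\neq\sigma_b$. This proves orthogonality. The last
assertion follows from the definitions.
\end{proof}

\subsection{Adjoining new vertices}

For each $\rho\in R$ we add two new vertices $U_\rho,W_\rho$ and two
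new colors $[\rho,+1],[\rho,-1]$. Let
\begin{align*}
V_0&=(\{0\}\times\F_t)\cup\{\infty\}\cup\{U_\rho,W_\rho:\rho\in R\},\\
C_0&=(\{0\}\times\F_t)\cup\{[\rho,\pm1]:\rho\in R\}.
\end{align*}
Then $|V_0|=w+1$ and $|C_0|=w$. The vertices outside $V_0$ form the
set $\F_r^*\times\F_t$, and so do the colors outside $C_0$. Thus there
are $(r-1)t+w$ colors in all, and one more vertex than colors. We
define the colorings $c_a$ in three steps.

\emph{Step 1.} Since $\nu(w)\geq d$, there is a Room system indexed
by $A$ with vertex set $V_0$ and color set $C_0$. Use it to color the
edges contained in $V_0$.

\emph{Step 2.} For $a\in A$ and $\rho\in R$, let
\[ E_{a,\rho}=\{e(\xi,\kappa_a\xi,m,\rho/a):\xi\in\F_r^*,\ m\in\F_t\}. \]
These are cross edges, as $\rho/a\in\Sq$. The sets $E_{a,\rho}$ are
pairwise disjoint, since the ratio $\eta/\xi=\kappa_a$ determines
$a$, and then $s$ determines $\rho$. Let $\psi$ be the quadratic
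character of $\F_r$. We recolor the edges of $E_{a,\rho}$, for the
index $a$ only, by
\[ c_a(e(\xi,\kappa_a\xi,m,\rho/a))=[\rho,\psi(\xi)]. \]
In all other cases, a layer or cross edge not contained in $V_0$
keeps its color $c_a^0$.

\emph{Step 3.} The remaining edges join a new vertex to a vertex of
$\F_r^*\times\F_t$. We call them \emph{new edges}, and put
\begin{align}
c_a(\{U_\rho,(\xi,x)\})&=\left((\kappa_a-\sigma_a)\xi,\
 x+\rho-\frac{u\rho}{a}\right),\label{U}\\
c_a(\{W_\rho,(\eta,y)\})&=\left((\kappa_a-\sigma_a)\frac{\eta}{\kappa_a},\
 y+\rho-\frac{v\rho}{a}\right).\label{W}
\end{align}

\begin{lemma}\label{lem:proper}
Each coloring $c_a$ is proper.
\end{lemma}

\begin{proof}
A vertex of $V_0$ sees every color of $C_0$ once on the edges
contained in $V_0$. We claim that it sees every color of
$\F_r^*\times\F_t$ once on its other edges. For a new vertex this
follows from \eqref{U}, \eqref{W} and \eqref{ks}. For an old vertex
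of $V_0$ it follows from Lemma \ref{lem:product}, because no edge of
$E_{a,\rho}$ meets $V_0$.

Now take a vertex $z=(\xi,x)$ with $\xi\neq 0$, and fix $\rho\in R$.
Then $z$ is the first end of exactly one edge $e_1\in E_{a,\rho}$ and
the second end of exactly one edge $e_2\in E_{a,\rho}$. By
\eqref{cross},
\[ c_a^0(e(\xi',\kappa_a\xi',m,\rho/a))=((\kappa_a-\sigma_a)\xi',\ m+\rho). \]
For $e_1$ we have $\xi'=\xi$ and $m=x-u\rho/a$. For $e_2$ we have
$\xi'=\xi/\kappa_a$ and $m=x-v\rho/a$. Comparing with \eqref{U} and
\eqref{W} gives
\[ c_a(\{U_\rho,z\})=c_a^0(e_1),\qquad c_a(\{W_\rho,z\})=c_a^0(e_2). \]
So the two colors that $z$ loses in Step 2 are returned to it in
Step 3. The edges $e_1$ and $e_2$ now have the colors
$[\rho,\psi(\xi)]$ and $[\rho,\psi(\xi/\kappa_a)]$, which differ
because $\kappa_a$ is a non-square. This holds for each $\rho$, so $z$
sees every color exactly once.
\end{proof}

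\subsection{Verification of orthogonality}

We first show that the system inserted in Step 1 cannot interfere
with the other edges.

\begin{lemma}\label{lem:hole}
If the edge $e$ is not contained in $V_0$, then $c_a(e)\in C_0$ for
at most one $a\in A$.
\end{lemma}

\begin{proof}
A new edge has no color in $C_0$, by \eqref{ks}. Suppose that
$e=e(\xi,\kappa_a\xi,m,\rho/a)$ lies in $E_{a,\rho}$. For $b\neq a$
we have
\begin{equation}\label{other}
c_b(e)=((\kappa_a-\sigma_b)\xi,\ m+b\rho/a),
\end{equation}
which is outside $C_0$ by \eqref{ks}. For any other cross edge, two
colors in $C_0$ would give $\eta=\sigma_a\xi=\sigma_b\xi$ with
$a\neq b$. Then $\xi=\eta=0$ and $e\subset V_0$. Finally, for a layer
edge, two colors in $C_0$ would give
$\gamma_a(\bar{e})=\gamma_b(\bar{e})=0$. The orthogonality of
$(\gamma_a)$ then forces $\bar{e}=\{\infty,0\}$, and again
$e\subset V_0$.
\end{proof}

\begin{lemma}\label{lem:orth}
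Let $a\neq b$ be in $A$. If $c_a(e)=c_a(e')$ and $c_b(e)=c_b(e')$,
then $e=e'$.
\end{lemma}

\begin{proof}
If one of the edges is contained in $V_0$, then so is the other by
Lemma \ref{lem:hole}, and $e=e'$ by Step 1. Assume from now on that
neither edge is contained in $V_0$.

Suppose that one of the two common colors is new, say
$c_a(e)=[\rho,\pm1]$. Then $e,e'\in E_{a,\rho}$. By \eqref{other} and
\eqref{ks}, the map $c_b$ is injective on $E_{a,\rho}$, so $e=e'$.

It remains to treat the case $c_a(e)=(\zeta_a,z_a)$ and
$c_b(e)=(\zeta_b,z_b)$, with both colors in $\F_r\times\F_t$.
Consider the slope $\lambda=(z_a-z_b)/(a-b)$. From the definitions,
\[ \lambda=\begin{cases}
0 & \text{for a layer edge},\\
s & \text{for a cross edge }e(\xi,\eta,m,s),\\
u\rho/(ab) & \text{for a new edge at }U_\rho,\\
v\rho/(ab) & \text{for a new edge at }W_\rho.
\end{cases} \]
Since $a,b,\rho\in\Sq$, the slope is a non-square exactly for the new
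edges. Hence either both $e$ and $e'$ are new, or neither is. If
neither is new, then their colors at $a$ and $b$ are those given by
$c_a^0$ and $c_b^0$, and $e=e'$ by Lemma \ref{lem:product}. If both
are new, then $\lambda$ determines the new endpoint, because
$uR\cap vR=\emptyset$. The two edges then share a vertex and have the
same color under $c_a$, so $e=e'$ by Lemma \ref{lem:proper}.
\end{proof}

By Lemmas \ref{lem:proper} and \ref{lem:orth}, $(c_a)_{a\in A}$ is a
Room system of side $(r-1)t+w$. Theorem \ref{thm:ext} follows.

\section{The numbers $(r-1)t$ in almost all short intervals}\label{sec:short}

The goal of this section is Proposition \ref{prop:short}, an
equidistribution result for the numbers $(r-1)t$ in intervals of
square root length. It is proved by the usual mean square method for
bilinear sums (compare \cite[Chapter 9]{harman}).

Here and in the next section, $K$ is large, $L=\log K$, and
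$I=(1.1K,1.3K]$. We put $\theta(m)=\log m$ if $m$ is prime and
$\theta(m)=0$ otherwise. The letters $B,C,D$ denote fixed positive
numbers, on which implied constants may depend. We need the following
standard form of the prime number theorem.

\begin{lemma}\label{lem:vk}
Let $q\leq L^C$, $(b,q)=1$ and $|\tau|\leq K^2$. Then
\[ \sum_{\substack{K<t\leq 1.1K\\ t\equiv b\pmod q}}\theta(t)t^{-i\tau}
=\frac{1}{\phi(q)}\int_K^{1.1K}x^{-i\tau}\,dx+O(KL^{-D}). \]
\end{lemma}

\begin{proof}
For large $K$, no Dirichlet $L$-function of modulus $q$ vanishes in
the region
\[ \operatorname{Re}s\geq 1-2L^{-3/4},\qquad
|\operatorname{Im}s|\leq 2K^3. \]
For $|\operatorname{Im}s|\geq 10$ this follows from the
Vinogradov--Korobov zero-free region (see \cite[Theorem 1.1]{khale}).
For $|\operatorname{Im}s|\leq 10$ it follows from the classical region
and Siegel's theorem \cite[Chapters 14 and 21]{davenport}.

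Replacing $\theta$ by the von Mangoldt function costs $O(K^{1/2}L)$.
Detect the congruence by characters, apply Perron's formula with
height $K^3$, and move the contour to
$\operatorname{Re}s=1-L^{-3/4}$. The pole of the principal character
gives the main term. The logarithmic derivatives are $O(L^2)$ on the
new contour, so the remaining terms are $O(KL^3\exp(-L^{1/4}))$.
\end{proof}

For reduced residues $b_1,b_2$ modulo $q$, define
\[ F(n;q,b_1,b_2)=
\sum_{\substack{K/2<r\leq 3K\\ r\equiv b_1\pmod q}}\
\sum_{\substack{K<t\leq 1.1K\\ t\equiv b_2\pmod q}}
\theta(r)\theta(t)1_I(n-(r-1)t). \]
A positive integer $m\ll K^2$ has $O(1)$ prime factors exceeding $K$.
Therefore
\begin{equation}\label{mult}
\sum_{\substack{(r-1)t=m\\ t>K}}\theta(r)\theta(t)\ll L^2 .
\end{equation}

\begin{proposition}\label{prop:short}
Let $q\leq L^C$ and let $b_1,b_2$ be reduced residues modulo $q$. Put
$c_0=0.2\log 1.1$. For all but $O(K^2L^{-B})$ integers
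$n\in[K^2,2K^2]$,
\[ F(n;q,b_1,b_2)=\frac{c_0K}{\phi(q)^2}+O(KL^{-B}). \]
\end{proposition}

\begin{proof}
All sums over $r$ and $t$ below have the same ranges as in the
definition of $F$. Define a signed measure $\omega$ on $\R$ by
\begin{multline*}
\int G\,d\omega=\sum_r\theta(r)\bigg(\sum_t\theta(t)G(\log((r-1)t))\\
-\frac{1}{\phi(q)}\int_K^{1.1K}G(\log((r-1)x))\,dx\bigg).
\end{multline*}
Its Fourier transform factors as
$\int e^{-i\tau y}d\omega(y)=P(\tau)E(\tau)$, where
$P(\tau)=\sum_r\theta(r)(r-1)^{-i\tau}$ and $E(\tau)$ is the
difference between the sum and the main term in Lemma \ref{lem:vk}.
Thus $E(\tau)\ll KL^{-D}$ for $|\tau|\leq K^2$, and $E(\tau)\ll K$
for all $\tau$. The mean value theorem for Dirichlet polynomials
\cite[Theorem 9.1]{iwaniec} gives
\[ \int_{-T}^T|P(\tau)|^2d\tau\ll (T+K)KL. \]
Write $\Delta_h(y)=\omega([y,y+h))$. For $0<h\leq 1/K$, Plancherel's
theorem and a dyadic decomposition give
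\begin{equation}\label{meansq}
\int_\R|\Delta_h(y)|^2dy\ll
\int_\R\frac{|P(\tau)E(\tau)|^2}{K^2+\tau^2}\,d\tau
\ll K^2L^{1-2D}+KL.
\end{equation}
We take $D=2B+2$.

For an integer $n\in[K^2,2K^2]$, put
\[ y_n=\log(n-1.3K),\qquad h_n=\log(n-1.1K)-y_n. \]
Then $1/(20K)\leq h_n\leq 1/(2K)$ and $y_{n+1}-y_n\asymp K^{-2}$. Let
$\delta=K^{-1}L^{-B-2}$. By \eqref{mult}, the total variation of
$\omega$ on an interval of length $\delta$ is
$O((K^2\delta+1)L^2)=O(KL^{-B})$. Hence, if $h$ is a multiple of
$\delta$ nearest to $h_n$, then
\[ \Delta_{h_n}(y_n)=\Delta_h(y)+O(KL^{-B})
\quad\text{for all }y\in[y_n,y_{n+1}). \]
Only $O(L^{B+2})$ values of $h$ occur. By \eqref{meansq}, the number
of $n$ for which $|\Delta_h(y)|>KL^{-B}$ throughout $[y_n,y_{n+1})$
is
\[ \ll L^{B+2}\cdot K^2L^{2B+1-2D}\ll K^2L^{-B}. \]
For every other $n$ we have $\Delta_{h_n}(y_n)\ll KL^{-B}$. By the
definition of $\omega$, this says that
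\[ F(n;q,b_1,b_2)=\frac{1}{\phi(q)}\sum_r\theta(r)M_r+O(KL^{-B}), \]
where $M_r$ is the measure of the set of $x\in(K,1.1K]$ with
$n-(r-1)x\in I$.

We always have $M_r\ll 1$. Apart from $O(1)$ values of $r$, we have
$M_r=0.2K/(r-1)$ when $n/(1.1K)<r\leq n/K$, and $M_r=0$ otherwise.
This range of $r$ lies inside $(K/2,3K]$. By the Siegel--Walfisz
theorem and partial summation,
\[ \sum_r\theta(r)M_r=\frac{0.2K\log 1.1}{\phi(q)}+O(KL^{-B}), \]
and the proposition follows.
\end{proof}

\section{A problem of Goldbach type}\label{sec:goldbach}

We turn to Theorem \ref{thm:goldbach}. Write $e(x)=\exp(2\pi ix)$,
and denote Ramanujan's sum by
\[ \mathfrak{c}_q(m)=\sum_{\substack{a\pmod q\\ (a,q)=1}}e(am/q). \]
Put $Q=L^{B+14}$. Our model for the primes is
\[ \Lambda_Q(m)=\sum_{q\leq Q}\frac{\mu(q)}{\phi(q)}\mathfrak{c}_q(m). \]

\subsection{Passing to the model}

The next estimate is well known, and we give the proof for
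completeness.

\begin{lemma}\label{lem:model}
Uniformly for $\alpha\in\R$,
\[ \sum_{m\in I}(\theta(m)-\Lambda_Q(m))e(m\alpha)\ll KL^4Q^{-1/2}. \]
\end{lemma}

\begin{proof}
Let $S(\alpha)=\sum_{m\in I}\theta(m)e(m\alpha)$ and
$T(\beta)=\sum_{m\in I}e(m\beta)$. Then $T(\beta)\ll\|\beta\|^{-1}$,
where $\|\cdot\|$ is the distance to the nearest integer, and
\[ \sum_{m\in I}\Lambda_Q(m)e(m\alpha)=
\sum_{q'\leq Q}\frac{\mu(q')}{\phi(q')}
\sum_{\substack{a'\pmod{q'}\\ (a',q')=1}}T(\alpha-a'/q'). \]
The fractions $a'/q'$ are $Q^{-2}$-separated modulo $1$. So all
except the one nearest to $\alpha$ contribute $O(Q^3)$ in total.

By Dirichlet's theorem, there is a reduced fraction $a/q$ with
$q\leq K/Q$ and $|\alpha-a/q|\leq Q/(qK)$. If $q\leq Q$, then $a/q$
is the nearest fraction, and the Siegel--Walfisz theorem gives
\[ S(\alpha)=\frac{\mu(q)}{\phi(q)}T(\alpha-a/q)+O(K/Q) \]
(see \cite[Chapter 26]{davenport}). This settles the case $q\leq Q$.

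If $q>Q$, then Vinogradov's estimate \cite[Chapter 25]{davenport}
gives
\[ S(\alpha)\ll(Kq^{-1/2}+K^{4/5}+(Kq)^{1/2})L^4\ll KL^4Q^{-1/2}. \]
In this case the nearest fraction $a'/q'$ satisfies
\[ \|\alpha-a'/q'\|\geq\frac{1}{qq'}-\frac{Q}{qK}
\geq\frac{1}{2qq'}\geq\frac{Q}{2Kq'}. \]
Its contribution is therefore $O(Kq'/(Q\phi(q')))=O(KL/Q)$.
\end{proof}

Fix $b\in\{3,7\}$, and define
\[ f(m)=\sum_{(r-1)t=m}\theta(r)\theta(t), \]
where $K/2<r\leq 3K$, $K<t\leq 1.1K$, $r\equiv b\pmod 8$ and
$t\equiv 3\pmod 8$. We compare the two sums
\[ N(n)=\sum_{m\in I}\theta(m)f(n-m),\qquad
N^*(n)=\sum_{m\in I}\Lambda_Q(m)f(n-m). \]
By \eqref{mult}, $\sum_mf(m)^2\ll K^2L^4$. Parseval's identity and
Lemma \ref{lem:model} now give
\[ \sum_n|N(n)-N^*(n)|^2\ll K^4L^{12}Q^{-1}. \]
It follows that
\begin{equation}\label{compare}
|N(n)-N^*(n)|\leq K/L
\end{equation}
for all but $O(K^2L^{-B})$ integers $n$.

\subsection{Evaluation of the model}

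Write $q^*$ for the least common multiple of $q$ and $8$. Sorting $r$
and $t$ into residue classes modulo $q^*$, we obtain
\[ N^*(n)=\sum_{q\leq Q}\frac{\mu(q)}{\phi(q)}
\sum_{b_1,b_2}\mathfrak{c}_q(n-(b_1-1)b_2)F(n;q^*,b_1,b_2). \]
Here $b_1,b_2$ run over the reduced residues modulo $q^*$ with
$b_1\equiv b\pmod 8$ and $b_2\equiv 3\pmod 8$. There are $O(Q^3)$
triples $(q,b_1,b_2)$, and $|\mathfrak{c}_q|\leq\phi(q)$. Apply
Proposition \ref{prop:short} to each triple, with $4(B+14)$ in place
of $B$. For all but $O(K^2/Q)$ integers $n\in[K^2,2K^2]$, this gives
\begin{equation}\label{model}
N^*(n)=c_0K\sum_{q\leq Q}\frac{\mu(q)}{\phi(q)\phi(q^*)^2}
\sum_{b_1,b_2}\mathfrak{c}_q(n-(b_1-1)b_2)+O(K/Q).
\end{equation}

Let $q$ be squarefree, so that $\phi(q^*)=4\phi(q)$. We claim that
the inner sum in \eqref{model} equals $\mathfrak{c}_q(n)$. By the
Chinese remainder theorem, we may check this one prime at a time. At
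the prime $2$ it holds because $b_1-1$ is even. At an odd prime
$\ell$ it holds because, for $\ell\nmid a$,
\[ \sum_{b_1=1}^{\ell-1}\sum_{b_2=1}^{\ell-1}
e\left(-\frac{a(b_1-1)b_2}{\ell}\right)=(\ell-1)-(\ell-2)=1. \]
Since $\sum_q\phi(q)^{-2}$ converges, \eqref{model} becomes
\[ N^*(n)=\frac{c_0K}{16}\,(\mathfrak{S}(n)+o(1)), \]
uniformly in $n$, where
\[ \mathfrak{S}(n)=\sum_{q\geq 1}\frac{\mu(q)\mathfrak{c}_q(n)}{\phi(q)^3}
=\prod_{\ell\mid n}\left(1-\frac{1}{(\ell-1)^2}\right)
\prod_{\ell\nmid n}\left(1+\frac{1}{(\ell-1)^3}\right). \]
This is the singular series of the three primes theorem, and
$\mathfrak{S}(n)\gg 1$ for odd $n$.

Together with \eqref{compare}, this shows that $N(n)>0$ for both
choices of $b$, for all but $O(K^2L^{-B})$ odd $n\in[K^2,2K^2]$. Each
such $n$ has a representation $n=(r-1)t+p$ with $b=3$, in which
$p\equiv n-6\pmod 8$. It has another with $b=7$, in which
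$p\equiv n-2\pmod 8$. At least one of the two has
$p\not\equiv 1\pmod 8$. This proves Theorem \ref{thm:goldbach}.

\section{Proof of the main theorems}\label{sec:proof}

We apply Theorem \ref{thm:ext} once to reach almost all sides, and a
second time to reach all large sides.

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Let $K$ be large, and let $n\in[K^2,2K^2]$ have a representation
$n=(r-1)t+p$ as in Theorem \ref{thm:goldbach}. The size condition
gives $t\leq p\leq 1.3t\leq(4t-1)/3$. Since
$p\not\equiv 1\pmod 8$, Lemma \ref{lem:field} gives
$\nu(p)\geq(p-1)/4$. By Theorem \ref{thm:ext} with $w=p$,
\[ \nu(n)\geq\min\left(\frac{r-1}{2},\frac{t+1}{4},\frac{p-1}{4}\right)
\geq\frac{K}{5}\geq\frac{n^{1/2}}{8}. \]
The theorem follows on covering $[X^{1/2},X]$ by dyadic intervals and
summing the bounds for the exceptional sets.
\end{proof}

For Theorem \ref{thm:all} we also need primes in almost all short
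intervals. The following is a standard consequence of zero density
estimates, and is a special case of
\cite[Theorem 1.1]{koukoulopoulos}. It remains true with $1/3$
replaced by any exponent greater than $1/6$.

\begin{lemma}\label{lem:huxley}
Let $Y^{1/3}\leq H\leq Y$. For all $y\in[Y,2Y]$ outside a set of
measure $O(Y(\log Y)^{-2})$,
\[ \sum_{\substack{y<t\leq y+H\\ t\equiv 3\pmod 4}}\theta(t)\geq\frac{H}{4}. \]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $n$ be a large odd integer, and put $K=n^{1/3}$. There are
$\gg K/\log K$ primes $r\equiv 3\pmod 4$ with
$0.92K\leq r-1\leq 0.99K$. For each of them consider the interval
\[ J_r=\left[\frac{n-1.3K^2}{r-1},\ \frac{n-1.1K^2}{r-1}\right]. \]
These intervals have length at least $K/5$ and lie in
$[K^2,1.1K^2]$. They are pairwise disjoint, since a point
$y\in J_r\cap J_{r'}$ would satisfy $|r-r'|y\leq 0.2K^2$.

Apply Lemma \ref{lem:huxley} with $Y=K^2$ and $H=K/10$. The
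exceptional set can contain the whole left half of $J_r$ for only
$O(K(\log K)^{-2})$ values of $r$. Every other $J_r$ contains
$\gg K/\log K$ primes $t\equiv 3\pmod 4$. We thus obtain
$\gg K^2(\log K)^{-2}$ pairs $(r,t)$. For each pair, the integer
\[ w=n-(r-1)t \]
is odd and lies in $[1.1K^2,1.3K^2]$. In particular,
$t\leq w\leq(4t-1)/3$. Distinct pairs give distinct values of $w$,
because $t$ is the largest prime factor of $n-w$.

By Theorem \ref{thm:almost} with $B=3$, at least one of these values
satisfies $\nu(w)\geq w^{1/2}/8\geq K/8$. For the corresponding pair
$(r,t)$, Theorem \ref{thm:ext} gives
\[ \nu(n)\geq\min\left(0.46K,\ \frac{K^2}{4},\ \frac{K}{8}\right)
=\frac{n^{1/3}}{8}. \qedhere \]
\end{proof}

We close with a comment on the exponent $1/3$. To retain $d$
one-factorizations in Theorem \ref{thm:ext}, we need $r-1\geq 2d$.
Each application therefore multiplies the side by a factor $\gg d$.
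Starting from a prime of size about $d$, one application reaches
sides of size $d^2$ and two applications reach sides of size $d^3$.
The exponent $1/2$ would hold for all large odd $n$ if the
exceptional set in Theorem \ref{thm:goldbach} were empty. We expect
this to be true, but it is a problem of binary type and we have not
proved it.

\begin{thebibliography}{99}

\bibitem{beth} T. Beth, \emph{Eine Bemerkung zur Absch\"atzung der
Anzahl orthogonaler lateinischer Quadrate mittels Siebverfahren}, Abh.
Math. Sem. Univ. Hamburg \textbf{53} (1983), 284--288.

\bibitem{ces} S. Chowla, P. Erd\H{o}s and E. G. Straus, \emph{On the
maximal number of pairwise orthogonal Latin squares of a given order},
Canad. J. Math. \textbf{12} (1960), 204--208.

\bibitem{davenport} H. Davenport, \emph{Multiplicative Number Theory},
third edition, Springer, 2000.

\bibitem{dinitz79} J. H. Dinitz, \emph{New lower bounds for the number
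of pairwise orthogonal symmetric Latin squares}, Congr. Numer.
\textbf{23} (1979), 393--398.

\bibitem{dinitz87} J. H. Dinitz, \emph{The existence of Room
$5$-cubes}, J. Combin. Theory Ser. A \textbf{45} (1987), 125--138.

\bibitem{spectrum} J. H. Dinitz and D. R. Stinson, \emph{The spectrum
of Room cubes}, European J. Combin. \textbf{2} (1981), 221--230.

\bibitem{survey} J. H. Dinitz and D. R. Stinson, \emph{Room squares
and related designs}, in Contemporary Design Theory, Wiley, 1992,
137--204.

\bibitem{green} B. Green, \emph{Roth's theorem in the primes}, Ann. of
Math. \textbf{161} (2005), 1609--1636.

\bibitem{gmw} K. B. Gross, R. C. Mullin and W. D. Wallis, \emph{The
number of pairwise orthogonal symmetric Latin squares}, Utilitas Math.
\textbf{4} (1973), 239--251.

\bibitem{harman} G. Harman, \emph{Prime-Detecting Sieves}, Princeton
University Press, 2007.

\bibitem{heath-brown} D. R. Heath-Brown, \emph{The ternary Goldbach
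problem}, Rev. Mat. Iberoamericana \textbf{1} (1985), 45--59.

\bibitem{iwaniec} H. Iwaniec and E. Kowalski, \emph{Analytic Number
Theory}, American Mathematical Society, 2004.

\bibitem{khale} T. Khale, \emph{An explicit Vinogradov--Korobov
zero-free region for Dirichlet $L$-functions}, arXiv:2210.06457.

\bibitem{koukoulopoulos} D. Koukoulopoulos, \emph{Primes in short
arithmetic progressions}, Int. J. Number Theory \textbf{11} (2015),
1499--1521.

\bibitem{mullin-nemeth} R. C. Mullin and E. Nemeth, \emph{An existence
theorem for Room squares}, Canad. Math. Bull. \textbf{12} (1969),
493--497.

\bibitem{mullin-wallis} R. C. Mullin and W. D. Wallis, \emph{The
existence of Room squares}, Aequationes Math. \textbf{13} (1975),
1--7.

\bibitem{stanton-horton} R. G. Stanton and J. D. Horton, \emph{A
multiplication theorem for Room squares}, J. Combin. Theory Ser. A
\textbf{12} (1972), 322--325.

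\bibitem{stinson} D. R. Stinson, \emph{Some constructions for frames,
Room squares, and subsquares}, Ars Combin. \textbf{12} (1981),
229--267.

\bibitem{wilson} R. M. Wilson, \emph{An existence theory for pairwise
balanced designs I--III}, J. Combin. Theory Ser. A \textbf{13} (1972),
220--273, and \textbf{18} (1975), 71--79.

\end{thebibliography}

\end{document}
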